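# Dispersionless transport in a washboard potential: dispersion law, packet profile, and sharp force window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the long plateau in the dispersion of underdamped particles released from one well of a tilted periodic potential. At any temperature and for all times, the position is that of a free particle launched with a random delay, plus an independent Brownian motion and a controlled remainder. For weak friction $\gamma$ we find the height and lifetime of the plateau and the shape of the moving packet. The packet is not exponential, and a finite fraction of the particles rides at its front. At fixed temperature the plateau spans arbitrarily many decades if and only if the force satisfies $F\gg\gamma$ and $F_c-F\gg\gamma^{8/15}$, where $F_c$ is the critical tilt.

---

Few nonequilibrium systems have received as much attention as the Brownian particle in a tilted periodic potential [1]. Its theory has mostly concentrated on two ends of the time axis, the escape from a single well [2,3] and the asymptotic drift and diffusion [4–7]. Between them lies the regime discovered by Lindenberg, Sancho, Lacasta, and Sokolov [8], in which an ensemble travels for decades of time with an almost constant width. In this Letter we derive this *dispersionless* regime from the equation of motion, and determine exactly when it occurs at weak friction.

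In the units of Ref. [8] the particle obeys

$$\ddot r=-V'(r)-\gamma\dot r+F+\zeta(\tau),\qquad \langle\zeta(\tau)\zeta(\tau')\rangle=2\gamma T\delta(\tau-\tau'), \tag{1}$$

with Gaussian noise, $0<\gamma\le1$, and $F\ge0$. The potential is smooth, has period 1, and satisfies $0\le V\le1$. We assume that $V''$ has exactly two zeros per period, both simple. The standard example is $V=(1-\cos2\pi r)/2$.

The critical force is $F_c=\max V'=V'(r_c)$, and we put $\epsilon=\max(F_c-F,0)$. For $F<F_c$ the tilted potential has one well per period, with bottom $a$ and depth $U\asymp\epsilon^{3/2}$. For $F\ge F_c$ we set $a=r_c$. The particles start at $a$ with a Maxwellian velocity $p=\dot r$. Their dispersion is $\langle\Delta r^2\rangle={\rm Var}\,r(\tau)$, their asymptotic velocity is $v$, and their diffusion coefficient is $D$.

The explanation in Ref. [8] takes the exit time from the well to be exponential with mean $\tau_0$. This gives an exponential packet with dispersion $(F\tau_0/\gamma)^2+2D\tau$, and the force window was estimated as $1.2\gamma<F<F_c$. Similar plateaus were reported in Refs. [9,10]. The closest later work is that of Marchenko *et al.* [11]. Using simulations and a two-state model, they concluded that ordinary diffusion continues during the plateau, masked by the initial spread. They estimated its duration and again placed it between a multiple of $\gamma$ and $F_c$. Both analyses assume Poissonian escape and neglect retrapping during the plateau. We need neither assumption.

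It is convenient to use the variables

$$u=F/\gamma,\qquad s=\gamma\tau,\qquad X_s=\gamma\,[r(\tau)-a].$$

Let $\theta$ be the first slow time $s$ at which $p\ge5$, a convenient velocity well above those of trapped orbits. Let $g(x)=x-1+e^{-x}$ for $x\ge0$, and $g(x)=0$ otherwise. We write $\|Y\|_n=\langle|Y|^n\rangle^{1/n}$ and $\|Y\|=\|Y\|_2$. The temperature $T>0$ is arbitrary but fixed. Positive constants $c,C$ may depend on $V$, $T$, and $n$, but not on $\gamma$, $F$, or time.

Our first result describes the entire dispersion curve. **(I)** *For all $\gamma$, $F$, and $s$,*

$$X_s=u\,g(s-\theta)+(v-u)s+\sqrt{2T}\,B_s+Y_s,\qquad \|Y_s\|\le C\Big(1+\frac{\sqrt s}{1+u}\Big), \tag{2}$$

*where $B$ is a Wiener process independent of $\theta$. Moreover, $\langle e^{c\theta}\rangle\le C$ and $|v-u|\le C/(1+u)^2$.*

It follows that

$$\gamma\langle\Delta r^2\rangle^{1/2}=\big[u^2\,{\rm Var}\,g(s-\theta)+2Ts\big]^{1/2}+O\Big(1+\frac{\sqrt s}{1+u}\Big). \tag{3}$$

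Put $\Lambda^2=u^2\,{\rm Var}\,\theta$. For $u\ge2$ and $s\ge C\ln u$, the exponential tail of $\theta$ reduces Eq. (3) to

$$\gamma^2\langle\Delta r^2\rangle=\Lambda^2+2Ts+O(u+s/u).$$

For $u\ll s\ll\Lambda^2$ the error is much smaller than the thermal term, although that term is still hidden by the first. This proves the masking described in Ref. [11]. Letting $s\to\infty$ gives $D=(T/\gamma)[1+O(\gamma/F)]$, with all retrapping included.

Our second result identifies the delay. Let $H=p^2/2+V(r)-V(a)-F(r-a)$, and let $I(H)=\oint p\,dr$ be the action in the well. Let $\Theta$ be the time at which Kramers' energy diffusion [2], with generator

$$\mathcal G=\frac{Te^{H/T}}{I'(H)}\frac{d}{dH}\,I(H)e^{-H/T}\frac{d}{dH},$$

first reaches $U$ from $H=p_0^2/2$, with $p_0$ Maxwellian. We set $\Theta=0$ if $p_0^2/2\ge U$.

**(II)** *Suppose that $\gamma\to0$, $u\to\infty$, and $F\to F_0\in[0,F_c)$. Then $\theta$ converges in distribution, and with all moments, to $\Theta$ evaluated at $F_0$. If also $s\to\infty$ and $Ts/u^2\to\kappa<\infty$, then in distribution*

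$$\frac{\gamma^2}{F}\,[r(\tau)-a-v\tau]\ \longrightarrow\ -1-\Theta+\sqrt{2\kappa}\,Z, \tag{4}$$

*where $Z$ is an independent standard Gaussian.*

At any fixed force $0<F<F_c$ the plateau therefore begins at $\tau$ of order $1/\gamma$. Its height, and the time at which the dispersion has doubled, are asymptotically

$$\langle\Delta r^2\rangle_{\rm pl}\sim\frac{F^2\,{\rm Var}\,\Theta}{\gamma^4},\qquad \tau_{\rm end}\sim\frac{F^2\,{\rm Var}\,\Theta}{2T\gamma^3}. \tag{5}$$

These contain no adjustable parameter. Solving $\mathcal Gm_n=-nm_{n-1}$ with $m_0=1$ gives

$$\langle\Theta^n\rangle=\int_0^U\frac{e^{-H/T}m_n(H)}{\sqrt{\pi TH}}\,dH,\qquad m_n(H)=\frac nT\int_H^U\frac{e^{y/T}dy}{I(y)}\int_0^yI'(x)e^{-x/T}m_{n-1}(x)\,dx.$$

On the plateau ($\kappa=0$) the profile (4) is *not exponential at any positive temperature*, since it has a delta peak of weight $\alpha={\rm erfc}\sqrt{U/T}$ at its front. For the cosine potential at $T=0.2$, the forces $F=2.2$ and $2.5$ used in Ref. [8] correspond to $\alpha\approx0.21$ and $0.35$. The ratio of the true height to the exponential estimate with the same mean delay is ${\rm Var}\,\Theta/\langle\Theta\rangle^2$. By the Schwarz inequality it is at least $\alpha/(1-\alpha)$, which diverges as $F\to F_c$. The exponential packet is recovered as $T\to0$, where Laplace's method gives $\langle\Theta^n\rangle\sim n!\,[TI'(0)e^{U/T}/I(U)]^n$.

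Our third result fixes the force window. Let $\gamma\to0$ along a sequence with bounded forces $F(\gamma)$. We say that transport is dispersionless if there are intervals $[s_1,s_2]$, with $s_1\ge1$ and $s_2/s_1\to\infty$, on which the ratio of the largest to the smallest dispersion tends to 1.

**(III)** *Transport is dispersionless if and only if*

$$F/\gamma\to\infty\qquad\text{and}\qquad \epsilon/\gamma^{8/15}\to\infty. \tag{6}$$

*In that case $\Lambda\to\infty$, and $\gamma^2\langle\Delta r^2\rangle\sim\Lambda^2+2Ts$ uniformly for $s\ge\Lambda^\delta$, for any fixed $\delta>0$. If either ratio in (6) stays bounded, then $\gamma^2\langle\Delta r^2\rangle\asymp s$ for all $s$ beyond a fixed value.*

We now turn to the proofs. In slow time,

$$dr=p\,ds/\gamma,\qquad dp=(u-p-V'/\gamma)\,ds+\sqrt{2T}\,dW.$$

We regard $z=(r\bmod1,p)$ as a point on a cylinder. The large terms can be removed by an auxiliary velocity. Let $E=p^2/2+V$, and choose a smooth nondecreasing function $j$ with $j=0$ for $E\le3/2$ and $j=\sqrt{2E}$ for $E\ge2$. Then $J={\rm sgn}(p)\,j(E)$ is smooth, and

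$$J_p\ge0,\qquad |J-p|\le\frac C{1+|p|},\qquad |1-J_p|+|J_{pp}|\le\frac C{1+p^2}.$$

Here the subscript $p$ denotes a derivative. For $|p|\ge2$ we have $J_p=p/J\ge0.8$ and $J_{pp}=2V/J^3$.

Because $J$ is conserved by the untilted Hamiltonian motion, Itô's formula gives

$$dJ=b\,ds+dN,\qquad b=(u-p)J_p+TJ_{pp},\qquad dN=\sqrt{2T}J_p\,dW.$$

The function $f=u-p-b$ satisfies $|f|\le C(1+|u-p|)/(1+p^2)\le C(1+u)$. In terms of it we have two exact identities,

$$X_s=us-J_s+J_0-\int_0^sf\,dt+N_s, \tag{7}$$

$$J_s=u+(J_0-u)e^{-s}+\int_0^se^{t-s}\big[dN_t+(J-p-f)\,dt\big]. \tag{8}$$

In particular, $\|J_s-J_0e^{-s}\|_n\le C(1+u)$.

We first show that no state can hold a particle for long. With $p_-=\max(-p,0)$, we claim that for every starting point

$$\langle e^{c\theta}\rangle_z\le C(1+p_-). \tag{9}$$

Consider the frictionless reference motion in which $u-p$ is replaced by a constant $u'$. We use a kinetic version of Nash's argument [12]; related smoothing estimates uniform in the noise strength appear in Ref. [13]. For a smooth, rapidly decaying probability density $\rho$ of this motion, put $y=\int\rho^2$ and $y_1=\int\rho_p^2$. Then $dy/ds=-2Ty_1$. The unitary Fourier transform $\hat\rho(k,\xi)$, with $k\in2\pi\mathbb Z$, obeys

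$$\gamma\,\partial_s\hat\rho=k\,\partial_\xi\hat\rho+\widehat{V'\rho_p}-i\gamma u'\xi\hat\rho-\gamma T\xi^2\hat\rho.$$

Given $R>0$, let $\mu=k^{-1}\max[-R,\min(\xi,R)]$ for $|k|\ge\max(1,R^2)$, and $\mu=0$ otherwise. Thus $|\mu|\le1/R$. Put $Q=\sum_k\int\mu|\hat\rho|^2d\xi$. Differentiating $Q$ and integrating by parts in $\xi$, we find that the modes with $|\xi|<R$ and $|k|\ge\max(1,R^2)$ contribute to $y$ at most

$$-\gamma\,dQ/ds+CR^{-1}\big(\sqrt{yy_1}+y_1\big).$$

The modes with $|\xi|\ge R$ contribute at most $y_1/R^2$. The remaining modes contribute at most $C(R+R^3)$, since $|\hat\rho|\le C$. Hence

$$y\le-2\gamma\,dQ/ds+C(R^{-1}+R^{-2})y_1+C(R+R^3).$$

Since $y$ decreases and $|Q|\le y/R$, integration over time gives

$$y(s+t)\le C(R+R^3)+C(R^{-1}+R^{-2})\,y(s)/t.$$

Choose $R$ so that the first term equals $y(s)/4$. Then $y$ is halved within a time $C(y^{-1/3}+y^{-2})$. These times are summable over large dyadic values of $y$, so $y$ falls below any given level in a time independent of its initial value. For each $K$ there is therefore an $s_0$, independent of $\gamma$ and $u'$, such that

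$$\Pr(|p_s|<K)\le\sqrt{2Ky}\le1/4\qquad(s\ge s_0).$$

By approximation, the bound $1/4$ also holds for point initial conditions.

Fix $K\ge5$ so large that $b\ge|J|/2$ for $p\le-K$. Start the reference motion at $-K\le p<5$, with $u'=u+A$, and let $S=s_0+1$. The drift of $J$ is now at least $0.8A\,\mathbf 1_{p\le-K}-C$, and $J\le6$ until $\theta$. For a large constant $A$, the mean time spent at $p\le-K$ before $\min(\theta,S)$ is thus at most $1/4$. Integrating $\Pr(\theta>s)$ over $[s_0,S]$ gives $\Pr(\theta>S)\le1/2$. The drift bound also provides a $K'>K$ such that $p$ reaches $-K'$ before $S$ with probability at most $1/4$.

With probability at least $1/4$, the reference motion therefore reaches $p=5$ by time $S$ without visiting $-K'$. In this range the true and reference drifts differ by at most $A+K'$. Girsanov's theorem and the Schwarz inequality show that the same event has true probability at least $\frac1{16}\exp[-(A+K')^2S/2T]$. For the true motion below $-K$, $e^{s/2}|J|$ is a supermartingale, so the return time $\sigma$ to $-K$ satisfies $\langle e^{\sigma/2}\rangle\le|J_0|/K$. Repeating these attempts until one succeeds proves (9).

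Next we follow a particle that has escaped. Let $u\ge u_0$, a large constant, and start from a point with $J_0\ge4$. Divide $[0,u]$ into intervals of length $1/u$ and apply the exponential martingale inequality to each. Except with probability $Ce^{-cu}$, we obtain

$$|N_t-N_{t'}|<\tfrac12+0.1u(t-t')\qquad(0\le t'\le t\le u).$$

Since $b\ge0.4u$ for $3\le J\le u/2$, on this event

$$J_s\ge\min(J_0-1+0.3us,\ u/2-1) \tag{10}$$

throughout $[0,u]$.

For any single time $s>u$, restart at $s-u$, where $\langle p_-\rangle\le Cu$ by Eq. (8). By (9), the particle has $p\ge5$ at some moment in the next $u/2$ units of time, except with probability $Ce^{-cu}$. The preceding argument then applies from that moment. Thus (10) fails with probability at most $Ce^{-cu}$ at *every* time.

Consequently $\|(1+p_s^2)^{-1}\|_n\le C\omega(s)$, where $\omega(s)=(1+us)^{-2}+u^{-2}$. Inserting $\|f\|_n\le C(1+u\omega)$ in Eq. (8) gives

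$$\|J_s-u-(J_0-u)e^{-s}\|_n\le C. \tag{11}$$

Hölder's inequality now improves the estimate on $f$ to

$$\|f(z_s)\|\le C\omega(s)\big(1+|J_0-u|e^{-s}\big),\qquad \int_0^s\|f(z_t)\|\,dt\le C\Big(1+\frac{J_0}u+\frac s{u^2}\Big). \tag{12}$$

We also have

$$\|N_s-\sqrt{2T}W_s\|^2\le C\int_0^s\omega^2dt\le C(1+s/u^4). \tag{13}$$

Could the small residual force $f$, or rare retrapping, accumulate into a large dispersion? To exclude this we use a known qualitative fact. At fixed $\gamma$ and $F$ the motion on the cylinder has a unique stationary state. Means of bounded observables converge to their stationary values exponentially, with a prefactor $O(1+p^2)$ [14]. No uniformity of that rate is needed.

Let $\bar f$ be the stationary mean of $f$. Equation (7) gives $v=u-\bar f$, and the bounds on $f$ give $|\bar f|\le C/(1+u)^2$. The function $\eta(z)=\int_0^\infty[\langle f(z_s)\rangle_z-\bar f]\,ds$ grows at most quadratically and is smooth by hypoellipticity. As in homogenization theory [4,5], it defines a martingale,

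$$M_s=\eta(z_s)-\eta(z_0)+\int_0^s(f-\bar f)\,dt,\qquad \langle M_s^2\rangle=\Big\langle\eta(z_s)^2-\eta(z_0)^2+2\int_0^s\eta\,(f-\bar f)\,dt\Big\rangle. \tag{14}$$

We bound $\eta$ by a shift coupling [15], in which two particles visit the same state at different times. Put $\bar u=\max(u,u_0)$, and let $\Gamma$ be the compact band $4\le J\le2\bar u$. The mean time to enter $\Gamma$ is at most $C(1+|p|)$. This follows from (9) below the band and from $b\le-1$ above it.

Start two independent particles at arbitrary points of $\Gamma$ in the same cell. Follow each until time $\bar u$, or until $J=3$ if that happens first. Each traces an arc in the $(r,J)$ plane along which $r$ increases. We claim that the arcs intersect with probability at least $c$.

For large $u$, take $t_1=u/2$ and $t_2=t_1+6$. By (7) and (10)–(12), with probability tending to 1, each arc passes the position $X=ut_i$ during $[t_i-2,t_i+2]$. On $[t_1-2,t_2+2]$, Eq. (8) and the bounds by $\omega$ show that $J-u$ approaches the Ornstein–Uhlenbeck process $\sqrt{2T}\int_0^se^{t-s}dW_t$, uniformly in probability. With probability bounded below, one such process stays above $1$ on the first window and below $-1$ on the second, while an independent one does the opposite. The arcs then exchange order and must cross. This proves the claim for $u\ge u_0$, once $u_0$ is large enough. Girsanov's theorem on $[0,u_0]$ extends it to $u<u_0$.

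Stop each particle at the first common point of the arcs. If there is none, stop it at its first visit to $\Gamma$ at or after time $\bar u$. Given the entire path of the other particle, this is a stopping time. The mean of $\int|f-\bar f|\,dt$ up to this time is at most $C$. For $u\ge u_0$, the part before $\bar u$ is bounded by (12). The remainder is at most $Cu\langle(1+|p|)\mathbf 1_{z\notin\Gamma}\rangle$, evaluated at time $u$, which is bounded by (11). For $u<u_0$, both $f$ and the mean stopping time are bounded.

Apply optional stopping to both martingales and subtract. The oscillation $\Omega$ of $\eta$ on $\Gamma$ then satisfies $\Omega\le(1-c)\Omega+C$. Adding a constant to $\eta$ leaves (14) valid, so we may assume

$$|\eta|\le C+C\bar u(1+|p|)\mathbf 1_{z\notin\Gamma}. \tag{15}$$

For $u\ge u_0$ and $J_0\ge5$ this implies $\|\eta(z_s)\|\le CJ_0^2$. Below the band we use (10). Above it we use $u(1+|p|)\le C(J-u)^2$ and (11). Equations (12) and (14) now give

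$$\Big\|\int_0^s(f-\bar f)\,dt\Big\|\le CJ_0^2\,(1+\sqrt s/u). \tag{16}$$

We can now assemble result (I). Before $\theta$ we have $b\ge-C$, and hence

$$\sup_{t\le\theta}|p_t|\le C+|p_0|+C\theta+\sup_{t\le\theta}|N_t|. \tag{17}$$

By (9), all moments of the right side are bounded. The same is then true of $X_{\min(s,\theta)}$ and $J_\theta$. For $u\ge u_0$, restart Eq. (7) at $\theta$, set $B_t=W_{\theta+t}-W_\theta$, and insert (11), (13), and (16). This gives Eq. (2) with $\max(s-\theta,0)$ in place of $s$ in its second and third terms. Restoring $s$ changes those terms by a bounded amount in mean square.

For bounded $u$, Eqs. (7) and (14) give instead

$$X_s-vs=(N_s-M_s)-\chi(z_s)+\chi(z_0),\qquad \chi=J-\eta, \tag{18}$$

with $|\chi|\le C(1+|p|)$ by (15). Equation (14) then yields $\|X_s-vs\|\le C(1+\sqrt s)$, which is all that Eq. (2) asserts in this case. This completes the proof of (I). The proof applies equally to any starting point with bounded velocity.

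We next determine the distribution of the delay, adapting the first-integral method for problems with large drift [16]. Let $\sigma$ now be the exit time from the strip $-K<p<5$, with arbitrary $K\ge5$. By (17), $\Pr(\sigma\ne\theta)\le C/K$. For $\lambda>0$ put $\psi^\gamma(z)=\langle\int_0^\sigma e^{-\lambda s}ds\rangle_z$. This function lies in $[0,1/\lambda]$ and vanishes outside the strip. With $\mathcal A_F=p\,\partial_r+(F-V')\partial_p$, its backward equation reads

$$\int\big[(\lambda\psi^\gamma-1)\phi+\psi^\gamma_p(T\phi_p+p\phi)\big]+\frac1\gamma\int\psi^\gamma\mathcal A_F\phi=0 \tag{19}$$

for test functions $\phi$ supported in the strip. Since $\mathcal A_F$ is antisymmetric, we also have

$$T\int(\psi^\gamma_p)^2\le\int\big[\psi^\gamma+(\psi^\gamma)^2/2\big].$$

Both statements, with zero boundary values, follow by adding a small diffusion in $r$ and letting it vanish. The exit times converge in this procedure because the velocity immediately crosses any level it touches.

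Along a subsequence, $\psi^\gamma$ and $\psi^\gamma_p$ converge weakly in $L^2$ to $\psi$ and $\psi_p$. Multiplying (19) by $\gamma$ gives $\mathcal A_{F_0}\psi=0$. This holds on the whole cylinder, because $\psi$ vanishes at the edges of the strip. Thus $\psi$ is constant along almost every Hamiltonian orbit. It is also continuous in $p$ for almost every $r$.

If $F_0>0$, almost every orbit outside the well leaves the strip, so $\psi=0$ there. If $F_0=0$, then $\psi=\psi(E)$ on each family of rotating orbits. Take $\phi=\phi(E)$ supported on one such family inside the strip, so that $\gamma^{-1}\mathcal A_F\phi=up\,\phi'(E)$. Dividing (19) by $u\to\infty$ gives $\int\psi\phi'\,dE=0$. Hence $\psi$ is constant on these orbits, and continuity with the orbits that leave the strip makes this constant zero.

In either case $\psi=\psi(H)$ in the well, with $\psi(U)=0$ and $\int I\psi'^2dH<\infty$. Now take $\phi$ to be a function of the exact tilted energy, supported inside the well. The last term of (19) vanishes identically, and in the limit

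$$\int_0^U\big[I'(\lambda\psi-1)\phi+I\psi'(T\phi'+\phi)\big]dH=0.$$

This is the weak form of $(\lambda-\mathcal G)\psi=1$. To see that its solution is unique, let $\psi_1$ be the difference of two solutions and take, by approximation, $\phi=e^{-H/T}\psi_1$. This gives $\int e^{-H/T}(\lambda I'\psi_1^2+TI\psi_1'^2)\,dH=0$. Therefore $\psi(H)=\langle1-e^{-\lambda\Theta}\rangle_H/\lambda$.

It remains to restrict the convergence to the initial line $r=a$. Let $\phi(p)$ be smooth and supported in the strip away from $p=0$. By (19), the $r$ derivative of $\int p\,\phi(p)\psi^\gamma dp$ is bounded in $L^2$. This velocity average thus converges uniformly in $r$. Functions of the form $p\phi(p)$ approximate the Maxwellian in $L^1(-K,5)$, and $\psi^\gamma$ is bounded. Hence $\langle e^{-\lambda\sigma}\rangle\to\langle e^{-\lambda\Theta}\rangle$. Letting $K\to\infty$ proves convergence of $\theta$, and (9) gives convergence of its moments. Equation (4) follows from Eq. (2), which completes the proof of (II).

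What sets the edges of the force window? In what follows the constants may also depend on the upper bound on $F$. We show that

$${\rm Var}\,\theta\ge c\langle\theta^2\rangle,\qquad \langle\theta^2\rangle\ge c\,\epsilon^{15/4}, \tag{20}$$

and that for $\epsilon\le\gamma^{1/2}$ and small $\gamma$,

$$\langle\theta^2\rangle\le C(\gamma^2+\epsilon^{15/4}),\qquad \Pr(\theta>1)\le C\gamma^{10}. \tag{21}$$

Physically, a fraction of order $U^{1/2}$ is trapped for a slow time of order $U$. Its contribution $U^{5/2}\asymp\epsilon^{15/4}$ must exceed the contribution $\gamma^2$ of untrapped particles, and this balance produces the exponent $8/15$.

The first inequality in (20) follows from ${\rm Var}\,\theta\ge\Pr(\theta=0)\langle\theta^2\rangle$, since $\Pr(p_0\ge5)$ is a positive constant. For the second we use

$$dH=(T-p^2)\,ds+\sqrt{2T}\,p\,dW. \tag{22}$$

Initially $H\le U/4$ with probability at least $c\sqrt U$. Since $H\ge0$ in the well, optional stopping shows that such a particle reaches $H=U$ by time $U/4T$ with probability at most $1/2$. Until it does so, $p^2<2$. Hence $\langle\theta^2\rangle\ge cU^{5/2}$.

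To prove (21) we return to the time $\tau$. Define

$$\hat F=F+\epsilon,\qquad G(r)=\hat F-V'(r)\ge0,\qquad \Phi(r)=\int_{r_c}^rG\,dr'.$$

Let $d$ be the distance from $r$ to $r_c+\mathbb Z$. The maximum of $V'$ is nondegenerate, so $G\asymp\hat F-F_c+d^2$. It follows that

$$G\ge cd^2,\qquad cd^3\le{\rm dist}(\Phi,\hat F\mathbb Z)\le CG^{3/2}. \tag{23}$$

Write $\dot p=G+\dot\nu$, where $\dot\nu=-\epsilon-\gamma p+\zeta$, and introduce the small velocity $q=A\max(\gamma^{2/5},\epsilon^{3/4})$. Let $\mathcal E$ be the event that, up to time $\min(\theta,1)/\gamma$, we have $|p|\le q^{-1/3}$ and $\nu$ varies by at most $q/8$ on every interval of length $Lq^{-1/3}$. The constant $L$ will be fixed below.

Given $L$, choose $A$ so that $L\epsilon q^{-1/3}\le q/24$. The friction contributes $L\gamma q^{-2/3}=o(q)$ on such an interval. The ratio of $q^2$ to the noise variance there is at least $c\gamma^{-1/15}$. Gaussian tail bounds, together with the moments of (17), give $\Pr(\mathcal E^c)\le C\gamma^{10}$.

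On $\mathcal E$ the argument is deterministic. Reset $\nu=0$ at the start of any stretch of motion and put $P=p-\nu$. Then $\dot P=G\ge0$ and $\dot r=P+\nu$. While $w\le|P|\le2w$, with $w\ge q/2$, the particle moves monotonically at a speed comparable to $w$. By (23), in a time $t$ it gains at least $ct\min(1,wt)^2$ in $P$. It therefore crosses this velocity range within a time $C(w^{-1/3}+w)$. Summing over dyadic ranges bounds the total time spent at $|P|\ge w$, before $p$ reaches 5, by

$$C(w^{-1/3}+1+|p_{\rm start}|). \tag{24}$$

Let $h={\rm dist}(p^2/2-\Phi,\hat F\mathbb Z)$ at the start of the stretch, and suppose that

$$h\ge q(|p_{\rm start}|+q). \tag{25}$$

The derivative of $P^2/2-\Phi$ is $-\nu\dot P$. While $P\le\sqrt h/2$, this quantity therefore changes by at most $(q/8)(|p_{\rm start}|+\sqrt h)\le h/4$. When $|P|\le\sqrt h/2$ we consequently have ${\rm dist}(\Phi,\hat F\mathbb Z)\ge h/2$, and so $G\ge ch^{2/3}$. This central range is crossed within a time $Ch^{-1/6}$.

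Combining this with (24), a state satisfying (25) reaches $p=5$ within $C(h^{-1/6}+|p_{\rm start}|)$. A state with $p\ge q$ does so within $Cq^{-1/3}$. All these times are at most $Cq^{-1/3}$, with $C$ independent of $A$ and $L$. We fix $L$ larger than this $C$, which justifies the use of $|\nu|\le q/8$ throughout each stretch.

Initially $-q^2\le\Phi(a)\le0$, provided $A$ is large. Integration against the Maxwellian gives $\langle h^{-1/3}\rangle\le C$, the worst singularity being $|p_0|^{-2/3}$. The initial states satisfying (25) thus contribute at most $C\gamma^2$ to $\langle\min(\theta,1)^2\mathbf 1_{\mathcal E}\rangle$. The others have total probability at most $Cq$. Indeed, they either have $|p_0|\le3q$, or have $p_0^2/2-\Phi(a)$ within $q(|p_0|+q)$ of a positive multiple of $\hat F$.

By (24), each of these remaining particles has $p\ge-2q$ within a time $Cq^{-1/3}$. It cannot subsequently fall to $-3q$. Any stretch started at $p=-2q$ reaches $P=-q$, where $p>-2q$, while keeping $p\ge-17q/8$. Until the particle satisfies (25) or has $p\ge q$, it therefore stays in the region $-3q<p<q$, $h<4q^2$.

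In that region (23) confines $r$ to within $Cq^{2/3}$ of a single point of $r_c+\mathbb Z$. The energy $H=p^2/2-\Phi+\epsilon r+{\rm const}$ then stays in an interval of length $Cq^2$, while its drift in (22) is at least $T/2$. The mean slow time to leave is at most $Cq^2$ from every starting point. By the Markov property this time has an exponential tail on the same scale.

Since $\gamma q^{-1/3}\le q^2$, these particles contribute at most $Cq^5\le C(\gamma^2+\epsilon^{15/4})$. Since $q\le A\gamma^{3/8}$, the exponential tail also gives the second bound in (21). By (9) and the Schwarz inequality, the events $\mathcal E^c$ and $\theta>1$ contribute only $O(\gamma^5)$ to $\langle\theta^2\rangle$. This proves (21).

For bounded $F$, condition (6) is equivalent to $u^2\epsilon^{15/4}\to\infty$. Suppose that it holds, so that $\Lambda\to\infty$ by (20). We have

$$g(s-\theta)-g(s)+\theta=\int_0^\theta\min(1,e^{t-s})\,dt.$$

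The norm of the right side is at most $Ce^{-cs}$, and also at most $e^{1-s}\|\theta\|+\|\theta\mathbf 1_{\theta>1}\|$. If $\epsilon>\gamma^{1/2}$, then (20) gives $\Lambda\ge cu^{1/16}$, and we use the first bound. Otherwise we use the second, together with (20) and (21). In both cases $u^2\,{\rm Var}\,g(s-\theta)\sim\Lambda^2$ uniformly for $s\ge\Lambda^\delta$. Equation (3) gives the dispersion law in (III), which is flat for $\Lambda^\delta\le s\ll\Lambda^2$.

If (6) fails, one of the two ratios is bounded along a subsequence. If $\epsilon/\gamma^{8/15}$ is bounded, then $u\to\infty$, while $\Lambda$ is bounded by (21). Since $|g'|\le1$, Eq. (3) gives ${\rm Var}\,X_s\le Cs$ for $s\ge1$, and ${\rm Var}\,X_s\ge cs$ beyond a fixed time.

If $u$ is bounded, Eq. (3) gives the same upper bound. For the lower bound, choose $K$ so that $\Pr(|p_s|\le K)\ge1/2$ at all times. Start from any point with $|p|\le K$, measure $X$ from there, and consider the path event

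$$X_S-vS+\chi(z_S)-\chi(z_0)\ge1.$$

Keep $v$ and $\chi$ fixed, but run the dynamics with a large constant $u'$ in place of $u$. By (2) and (8), the left side exceeds $u'(S-C)-C(1+S)$ with probability at least $1/2$. Choose $S$ and then $u'$ so that this exceeds 1. By Girsanov's theorem, the event has probability at least $c$ for the original dynamics as well.

Each increment of the martingale $N-M$ in (18) over a time $S$ thus has mean square at least $c/2$. These increments are orthogonal, and the terms $\chi$ are bounded in mean square. Hence ${\rm Var}\,X_s\ge cs$ beyond a fixed time. In either case the ratio of the dispersions at $s_2$ and $s_1$ diverges with $s_2/s_1$, which completes the proof of (III).

In conclusion, we have derived dispersionless transport from the Langevin equation, with an error bound valid for all times and forces. At weak friction we have obtained the height, lifetime, and profile of the plateau, and a necessary and sufficient condition for its existence. Our constants depend on $T$, so the results do not address the different limit $T\to0$ at fixed $F/\gamma$, for which long plateaus have been predicted [11]. The exponent $8/15$ refers to release from the bottom of the well with a thermal velocity. The scaling laws (5), the peak at the front of the packet, and the loss of the plateau just below $F_c$ could be tested through the phase accumulated by a weakly damped Josephson junction.

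---

[1] H. Risken, *The Fokker–Planck Equation* (Springer, Berlin, 1989), Ch. 11.

[2] H. A. Kramers, Physica **7**, 284 (1940).

[3] M. Freidlin and M. Weber, Ann. Probab. **26**, 925 (1998).

[4] M. Hairer and G. A. Pavliotis, J. Stat. Phys. **131**, 175 (2008).

[5] J. C. Latorre, G. A. Pavliotis, and P. R. Kramer, J. Stat. Phys. **150**, 776 (2013).

[6] L. Cheng and N. K. Yip, Physica D **297**, 1 (2015).

[7] B. Lindner and I. M. Sokolov, Phys. Rev. E **93**, 042106 (2016).

[8] K. Lindenberg, J. M. Sancho, A. M. Lacasta, and I. M. Sokolov, Phys. Rev. Lett. **98**, 020602 (2007).

[9] S. Saikia and M. C. Mahato, Phys. Rev. E **80**, 062102 (2009).

[10] J. Spiechowicz and J. Łuczka, Phys. Rev. E **101**, 032123 (2020).

[11] I. G. Marchenko, V. Yu. Aksenova, I. I. Marchenko, and A. V. Zhiglo, arXiv:2109.05381.

[12] J. Nash, Am. J. Math. **80**, 931 (1958).

[13] J. Bedrossian and K. Liss, arXiv:2007.13297; see also S. Elesaely, D. P. Herzog, and K. L. Liss, arXiv:2509.02448.

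[14] R. Joubaud, G. A. Pavliotis, and G. Stoltz, J. Stat. Phys. **158**, 1 (2015); see also J. C. Mattingly, A. M. Stuart, and D. J. Higham, Stoch. Proc. Appl. **101**, 185 (2002).

[15] D. J. Aldous and H. Thorisson, Stoch. Proc. Appl. **44**, 1 (1993).

[16] H. Berestycki, F. Hamel, and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).
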